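\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ot}{\tfrac12}
\newcommand{\Sign}{\operatorname{Sign}}

\begin{document}

\title{\textbf{Sharing News with a Divided Audience:\\ Sharp Conditions for Echo Chambers and the Spread of Fake News}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study when social image concerns raise the fraction of shared news that is fake, in the model of Sisak and Denter. If senders signal ability, we give a necessary and sufficient condition for every audience. If they signal worldview, we do the same for every audience when sender worldviews have a symmetric log-concave density. Only the audience's average belief matters. We also settle whether the echo chamber effect extends to heterogeneous audiences. It holds, with no uniqueness assumption, as long as the odds that receivers attach to a headline differ by less than a constant factor. We find the optimal factor for arbitrary, log-concave, and uniform sender densities. For unrestricted audiences, the effect fails under every log-concave density.
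\end{abstract}

\section{Introduction}

A post on social media is rarely read by one person. It reaches relatives, colleagues, and strangers who disagree about what is true, and hence about what news to expect. False stories do well in this environment \citep{VRA}, and concern for one's reputation is an important determinant of what gets passed on \citep{GHMZ}. Whether this concern raises or lowers the share of false content should therefore depend on who is listening.

\citet{SD}, henceforth SD, propose a model of this problem. A sender sees a headline that may be fake. She decides whether to share it, in order either to look able or to convey her worldview. SD show that under both motives the news that is shared can be worse than the news that is received.

Their conditions for this outcome are partial. For the ability motive, they give a sufficient condition for quality to improve (their Proposition 3). For the worldview motive, their criterion is stated in terms of the unknown equilibrium cutoffs (their Proposition 7). The link to primitives is an \emph{echo chamber effect}: when the audience moves toward one side, it is sent more news favoring that side and less news opposing it. SD prove this under an assumption on the Jacobian of the equilibrium conditions, and only for audiences whose heterogeneity is below an unspecified bound (their Proposition 5 and Corollary 1). They report a polarized example in which the effect survives, and leave the general case open.

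In this paper, we keep their model and let the audience be arbitrary. Our main results are the following.

\begin{itemize}
\item With an \emph{ability} motive, quality deteriorates if and only if fake news is sufficiently biased and the sharing cost lies below a threshold. Both bounds are in closed form (Proposition \ref{prop:ability}).

\item With a \emph{worldview} motive, the echo chamber effect holds whenever the odds that any two receivers attach to a headline differ by a factor below $\bar K$. The optimal $\bar K$ is $2$ for arbitrary sender densities and $11+4\sqrt6$ for the uniform density. For log-concave densities it is the infimum of an explicit function of two variables, numerically about $8.94$ (Proposition \ref{prop:echo}). Without a bound, the effect fails for every log-concave density, and it can be fully reversed (Proposition \ref{prop:backlash}).

\item Despite this failure, the direction in which sharing changes quality can be read off the audience's \emph{average} worldview. If the sender density is symmetric and log-concave, this is true for every audience and in every equilibrium. For skewed log-concave densities it is true below the bound just described, and false in general (Proposition \ref{prop:quality}).
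\end{itemize}

\paragraph{Literature:}
The model, the classes of equilibria, and the measure of quality are those of SD. So is the observation that the echo chamber argument needs every receiver to place a silent sender between the two sharing cutoffs. We determine how much heterogeneity this property tolerates and what happens without it. Other models of the decision to share possibly false content include \citet{KM} and \citet{AOS}. Inference from silence when the sender's evidence is uncertain goes back to \citet{Dye}, and \citet{CK} study disclosure with heterogeneous priors.

Our methods draw on three further literatures. Log-concavity is known to deliver uniqueness in quantization \citep{Kieffer} and in cheap talk \citep{Szalay,KSGLY}, and our uniqueness argument adapts that idea. Comparing extremal fixed points follows \citet{Tarski} and \citet{MR}. Finally, comparing a log-concave density with an exponential one by counting sign changes is classical \citep{KPB}, and truncated exponentials are familiar extremal cases \citep{FG}. We use this technique to identify the optimal constant.

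\section{Model}

\paragraph{State and Signal.}
The state is $\omega\in\{0,1\}$, and $\omega=1$ has true probability $p_T$. A sender observes a headline $\sigma\in\{0,1\}$. With probability $q\in(0,1)$ it is \emph{fake}, and equals $1$ with probability $\beta$ regardless of the state. Otherwise it is \emph{proper}, and matches the state with probability $\eta\in(\ot,1)$. Write
\[
\zeta(p)=\eta p+(1-\eta)(1-p),\qquad \hat\beta=\zeta(p_T).
\]

\paragraph{Player Types.}
Each player $i\in\{S,R\}$ has a prior $p_i$ on $\omega=1$, called her \emph{worldview}. Independently, she has high ability with probability $\lambda_i\in(0,1)$. Only high-ability players can check whether a signal is fake, and they do so at no cost. Receivers' worldviews may have any distribution on $[0,1]$. Unless it is applied to $p_S$, the operator $\E$ averages over receivers.

\paragraph{Audiences.}
A receiver expects the headline $\sigma=1$ with probability
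\[
r=q\beta+(1-q)\zeta(p_R).
\]
We call the distribution $G$ of $r$ the \emph{audience}, and write $\bar r=\E[r]$. Its support is a compact subset of $(0,1)$, with extreme points $r_-\le r_+$. Conversely, every such distribution arises when $q$ is small and $\eta$ is close to one. The \emph{dispersion} of the audience is the odds ratio
\begin{equation}\label{eq:K}
K(G)=\frac{r_+/(1-r_+)}{r_-/(1-r_-)}\le\Big(\frac{\eta}{1-\eta}\Big)^2.
\end{equation}
The inequality holds because $r_+/r_-$ and $(1-r_-)/(1-r_+)$ are each at most $\eta/(1-\eta)$. We write $\hat G\succ G$ if $\hat G\ne G$ and $\hat G$ first-order stochastically dominates $G$. This is equivalent to the same ranking of the distributions of $p_R$.

\paragraph{Sharing and Social Image.}
The sender either shares the headline, at cost $c\ge0$, or stays silent. Under the ability motive, her image payoff is the average of receivers' posteriors that she has high ability. Under the worldview motive, it is minus the average distance between $p_S$ and receivers' posterior means of $p_S$. We study Perfect Bayesian Equilibria of the forms considered by SD, described in the next two sections.

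\paragraph{Quality.}
Let $\gamma$ be the true probability that a shared signal is fake. Quality \emph{deteriorates} through sharing if $\gamma>q$.

\section{Sharing to Signal Ability}

\subsection{Equilibrium}

Let $p_S$ be commonly known and let $\beta<1$. A receiver checks a shared headline $\sigma=0$ if she is able to and finds it surprising. She thus checks with probability $v=\lambda_R$ if $p_R>\ot$, and $v=0$ otherwise.

In a \emph{filtering equilibrium}, nobody shares $\sigma=1$. A high-ability sender checks $\sigma=0$ and shares it if and only if it is proper. A low-ability sender shares $\sigma=0$ with some probability $\kappa$. Sharing that is off the equilibrium path is attributed to low ability. It is convenient to replace $\kappa$ by
\[
\rho=\frac{(1-\lambda_S)\kappa}{\lambda_S+(1-\lambda_S)\kappa}\in[0,1-\lambda_S],
\]
the fraction of low-ability senders among those who share a proper signal. Let $P_i=(1-q)(1-\zeta(p_i))$ be the probability that player $i$ assigns to a proper $\sigma=0$, and let $\Phi=q(1-\beta)$ be the probability of a fake one. A low-ability sender's image gain from sharing is
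\begin{equation}\label{eq:Gamma}
\Gamma(\rho)=(1-\rho)\,\E\left[\frac{vP_S}{P_S+\Phi}+\frac{(1-v)P_R}{P_R+\rho\Phi}-\frac{\lambda_S(1-P_R)}{1-\rho-\lambda_S(P_R+\rho\Phi)}\right].
\end{equation}
The next lemma extends SD's construction to arbitrary audiences and drops their restriction $\lambda_S+\lambda_R<1$.

\begin{lem}\label{lem:filter}
The function $\Gamma$ is strictly decreasing. A filtering equilibrium exists if and only if $c\le c_H\equiv\E[(1-\lambda_S)/(1-\lambda_SP_R)]$, and it is then unique. It has $\rho^*=0$ if $c\ge\Gamma(0)$. Otherwise $\rho^*\in(0,1-\lambda_S)$ solves $\Gamma(\rho^*)=c$.
\end{lem}

\subsection{The Quality of Shared Information}

We can sign $\gamma-q$ without solving for $\rho^*$. It suffices to evaluate the sender's incentive at the value of $\rho$ that would leave quality unchanged.

\begin{prop}[Ability Signaling]\label{prop:ability}
Let $c\le c_H$ and $\rho_0=(1-\hat\beta)/(1-\beta)$. In the filtering equilibrium,
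\[
\gamma>q\quad\Longleftrightarrow\quad \rho_0<1-\lambda_S\ \text{ and }\ c<\Gamma(\rho_0).
\]
Holding $q$ and the other primitives fixed, the biases $\beta$ for which $\gamma>q$ form a possibly empty interval.
\end{prop}

SD's condition on $\beta$ for $\gamma<q$ is $\rho_0>1-\lambda_S$. The cost threshold decides the cases it leaves open. For example, take the parameters of the left panel of their Figure 1: $c=0$, $\lambda_S=\lambda_R=\frac15$, and $\eta=p_S=p_R=p_T=\frac23$. At $\beta=0$, quality deteriorates exactly when
\[
\frac{4(1-q)}{5(4+5q)}+\frac{4(1-q)}5>\frac{5+4q}{21},
\]
that is, when $q$ is below approximately $0.61$.

\section{Sharing to Signal Worldview}

\subsection{Equilibrium}

Now $p_S$ is private information. It has distribution $F$, mean $\mu$, and a density $f$ that is positive on $(0,1)$. Define
\begin{align*}
m_0(p)&=\E[p_S\mid p_S\le p], & \delta_0(p)&=p-m_0(p),\\
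m_1(p)&=\E[p_S\mid p_S\ge p], & \delta_1(p)&=m_1(p)-p,
\end{align*}
with $m_0(0)=0$ and $m_1(1)=1$.

A strategy is a pair of cutoffs $0\le l\le h\le1$. The sender shares $\sigma=0$ if $p_S<l$ and shares $\sigma=1$ if $p_S>h$, whatever the signal's veracity.\footnote{In SD's notation, $l=p_{Sl}$, $h=p_{Sh}$, $r=\widehat p_R$, $c=c_S$, and $s(r)=\widehat p_S(\emptyset)$.} Receivers then estimate her worldview to be $m_0(l)$ after $\sigma=0$ and $m_1(h)$ after $\sigma=1$. In particular, a headline that nobody shares is attributed to the most extreme type. After silence, receiver $r$ forms the estimate
\begin{equation}\label{eq:s}
s(r)=w\,m_0(h)+(1-w)\,m_1(l),\qquad w=\frac{rF(h)}{rF(h)+(1-r)(1-F(l))}.
\end{equation}

Type $p$ gains $\E|s-p|-|p-m_0(l)|-c$ from sharing $\sigma=0$. This is nonincreasing in $p$ because $s\ge m_0(l)$. Likewise, the gain from sharing $\sigma=1$ is nondecreasing in $p$. The gains of the two marginal types are
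\[
C_l=\E|s-l|-\delta_0(l)-c,\qquad C_h=\E|s-h|-\delta_1(h)-c.
\]
Throughout this section, an \emph{equilibrium} is therefore a pair $l\le h$ such that
\begin{equation}\label{eq:eq}
C_l\le0,\text{ with equality if }l>0,\qquad C_h\le0,\text{ with equality if }h<1.
\end{equation}

\begin{lem}\label{lem:exist}
For every $f$, $G$, and $c$, an equilibrium exists, and every equilibrium has $l<h$. If $c<\max\{\mu,1-\mu\}$, some news is shared in every equilibrium.
\end{lem}

\subsection{Heterogeneous Receivers}

Call a pair of cutoffs \emph{ranked} if $l<s(r)<h$ for every $r$ in the support of $G$. In that case all receivers take a silent sender for a moderate. To state how much dispersion this allows, define
\[
\psi(t)=1-\frac{t}{e^t-1},\qquad k(a,B,z)=\frac{B}{B-a}\Big(1+\frac az\Big).
\]
For $L,R>0$, put
\begin{equation}\label{eq:LR}
a=L-\psi(L),\quad d=a+\psi(R),\quad B=\psi(R+d),\quad z=L-\psi(L+d).
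\end{equation}
Call $(L,R)$ \emph{admissible} if $z>0$ and $B>a$, and let
\[
K^*=\inf\{k(a,B,z):(L,R)\text{ admissible}\}.
\]
We prove that $5\le K^*<9$. Numerical evaluation suggests $K^*\approx8.94$, a value that no proof uses.

\begin{prop}[Echo Chambers]\label{prop:echo}
Consider one of the following classes of sender densities, with its constant $\bar K$:
\begin{center}
\begin{tabular}{c|ccc}
class & all densities & log-concave & uniform\\ \hline
$\bar K$ & $2$ & $K^*$ & $11+4\sqrt6$
\end{tabular}
\end{center}
\begin{enumerate}[label=(\roman*)]
\item Let $f$ be in the class, $c\ge0$, and $K(G)<\bar K$. Then every equilibrium is ranked, and there is a coordinatewise lowest and a coordinatewise highest equilibrium. If $f$ is log-concave, the equilibrium is unique.
\item Let in addition $\hat G\succ G$ and $K(\hat G)<\bar K$. When $G$ is replaced by $\hat G$, both cutoffs weakly fall in the lowest and in the highest equilibrium. A cutoff that is interior under $G$ falls strictly.
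\item The constant is optimal. For every $K'>\bar K$, there are a density in the class and audiences $\hat G\succ G$ with dispersions below $K'$ such that, at $c=0$, every equilibrium under $\hat G$ has a strictly higher $l$ than every equilibrium under $G$.
\end{enumerate}
\end{prop}

The proposition needs no condition on the Jacobian.\footnote{Lemma \ref{lem:lc} also shows that log-concavity implies the inequalities in SD's Assumption 1 at all interior cutoffs.} It restricts the dispersion within each audience, but not the distance between the two. By \eqref{eq:K}, it covers every distribution of receivers if proper signals are not too precise.

\begin{corollary}
The conclusions of parts (i) and (ii) hold for all audiences if $\eta\le0.58$. If $f$ is log-concave, $\eta\le0.69$ suffices, and if $f$ is uniform, $\eta\le0.82$ suffices.
\end{corollary}

Why can the effect break down? A receiver who is almost sure that the sender saw $\sigma=1$ reads silence as a refusal to share it. If the cutoffs are set by a majority with very different expectations, she may place a silent sender below $l$. As she becomes still more convinced, silence misrepresents the marginal type $l$ even more. This type responds by sharing $\sigma=0$, the headline that the receiver has just moved away from. No log-concave density is immune to such a backlash.

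\begin{prop}[Backlash]\label{prop:backlash}
Let $c=0$. For every log-concave $f$ there are audiences $\hat G\succ G$, each with a unique equilibrium, such that at least one cutoff is strictly higher under $\hat G$. If $f(p)\propto e^{-np}$ and $n$ is large, the audiences can be chosen so that both cutoffs are strictly higher.
\end{prop}

\subsection{The Quality of Shared Information}

Let $x=F(l)$ and $y=1-F(h)$ be the probabilities with which the two headlines are shared. Then
\begin{equation}\label{eq:gamma}
\frac{\gamma}{1-\gamma}=\frac{q}{1-q}\cdot\frac{(1-\beta)x+\beta y}{(1-\hat\beta)x+\hat\beta y}.
\end{equation}
If $\beta>\hat\beta$, this increases in $y/x$. An upward shift of the audience therefore weakly raises $\gamma$ under the conditions of Proposition \ref{prop:echo}(ii), and strictly lowers it in the exponential example of Proposition \ref{prop:backlash}.

Equation \eqref{eq:gamma} also gives SD's Proposition 7: $\gamma-q$ has the sign of $(\beta-\hat\beta)(y-x)$. We now express this sign in primitives. Let $f$ be log-concave and $c<\ot$. There is a unique \emph{balanced pair} $0<l^*<h^*<1$ with
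\[
F(l^*)=1-F(h^*),\qquad l^*+\delta_0(l^*)+c=h^*-\delta_1(h^*)-c\equiv s^*.
\]
Define the real number $r^*$ by
\[
s^*=r^*m_0(h^*)+(1-r^*)\,m_1(l^*).
\]
It depends only on $f$ and $c$.

\begin{prop}[Worldview Signaling]\label{prop:quality}
Let $f$ be log-concave and $c<\ot$.
\begin{enumerate}[label=(\roman*)]
\item If $f$ is symmetric around $\ot$, then for every audience and in every equilibrium,
\[
\Sign[\gamma-q]=\Sign\Big[(\beta-\hat\beta)\Big(q\big(\beta-\ot\big)+(1-q)(2\eta-1)\big(\E[p_R]-\ot\big)\Big)\Big].
\]
\item Without symmetry, $\Sign[\gamma-q]=\Sign[(\beta-\hat\beta)(\bar r-r^*)]$ in every ranked equilibrium. In particular, this holds whenever $K(G)<K^*$.
\item Part (ii) does not extend to all audiences. At $c=0$, there are a log-concave $f$ and an audience with $\bar r>r^*$ such that $\Sign[\gamma-q]=-\Sign[\beta-\hat\beta]$ in every equilibrium.
\end{enumerate}
\end{prop}

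In part (i), the sign depends neither on polarization, nor on the sharing cost, nor on the shape of $f$. If $p_T=\ot$ and the audience is right on average, then \emph{any} bias $\beta\neq\ot$ makes quality deteriorate. For the parameters of SD's Figure 3 ($\eta=\frac9{10}$, $p_T=\ot$, $p_R=\frac1{10}$), quality deteriorates exactly when $\beta<\ot$ or $\beta>\ot+\frac{8(1-q)}{25q}$. The same region applies to every audience with mean worldview $\frac1{10}$.

\section{Discussion}

Our results separate two predictions of the worldview motive. The first is that shared news follows the audience when the audience drifts. This is reliable in moderately dispersed audiences, but a drift within an extreme minority can produce the opposite response. The second is that, with symmetric log-concave senders, the headline that the average receiver expects is shared at a higher rate. This holds however divided the audience is, which makes it the more robust prediction to test on open networks.

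The results also distinguish the two motives by their response to sharing costs. Under the ability motive, raising the cost to $\Gamma(\rho_0)$ stops the deterioration of quality. Under the worldview motive with symmetric log-concave senders, no cost below $\ot$ changes the sign of $\gamma-q$.

One case remains open. For skewed log-concave densities and $K(G)\ge K^*$, we give no criterion for equilibria that are not ranked. Proposition \ref{prop:quality}(iii) shows that such a criterion must use more than the audience's mean. Note also that $K^*$ is optimal for the echo chamber effect, but we do not claim that it is optimal for Proposition \ref{prop:quality}(ii).

\appendix
\section{Mathematical Appendix}

\subsection{Proof of Lemma \ref{lem:filter}}

A verified fake signal yields the posterior $0$. By Bayes' rule, the posteriors after a verified proper signal, an unchecked signal, and silence are
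\[
\pi_P=1-\rho,\qquad \pi_U=\frac{(1-\rho)P_R}{P_R+\rho\Phi},\qquad
\pi_\emptyset=\frac{\lambda_S(1-P_R)}{1-\lambda_S(P_R+\rho\Phi)/(1-\rho)}.
\]
A low-ability sender believes $\sigma=0$ to be fake with probability $\tilde q=\Phi/(P_S+\Phi)$. Her gain is $\E[v(1-\tilde q)\pi_P+(1-v)\pi_U-\pi_\emptyset]$, which is \eqref{eq:Gamma}. It is strictly decreasing, because $\pi_P$ and $\pi_U$ decrease in $\rho$ while $\pi_\emptyset$ strictly increases. At $\rho=1-\lambda_S$ we have $\pi_U<\pi_P=\lambda_S<\pi_\emptyset$, so $\Gamma(1-\lambda_S)<0$. Optimality for the low type therefore pins down $\rho^*$ as stated.

The high type's net gain from sharing a fake signal is at most $\Gamma(\rho^*)-c\le0$. For a proper signal it is $\Gamma(\rho^*)-c+\E[v]\tilde q(1-\rho^*)$. If $c<\Gamma(0)$, this is nonnegative, and also $c<\Gamma(0)+\E[v]\tilde q=c_H$. If $c\ge\Gamma(0)$, it equals $c_H-c$. Finally, sharing $\sigma=1$ yields $-c$, which is less than the payoff from silence. \qed

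\subsection{Proof of Proposition \ref{prop:ability}}

A fake signal is received and shared with probability $q(1-\beta)(1-\lambda_S)\kappa$, and a proper one with probability $(1-q)(1-\hat\beta)(\lambda_S+(1-\lambda_S)\kappa)$. Hence
\[
\frac{\gamma}{1-\gamma}=\frac q{1-q}\cdot\frac{\rho^*}{\rho_0},
\]
and $\gamma>q$ if and only if $\rho^*>\rho_0$. By Lemma \ref{lem:filter}, this is the stated condition.

Now vary $\beta$, and with it $\rho_0$, which is increasing in $\beta$. Put $N=q(1-\hat\beta)$ and $Y=P_R+N<1$. Since $\Phi=N/\rho_0$,
\[
\Gamma(\rho_0)=\E\left[v(1-\rho_0)\frac{\rho_0P_S}{\rho_0P_S+N}+(1-v)(1-\rho_0)\frac{P_R}{Y}-\lambda_S(1-P_R)\Big(1+\frac{\lambda_SY}{1-\rho_0-\lambda_SY}\Big)\right].
\]
Each term is concave in $\rho_0\in(0,1-\lambda_S)$. For the first, note that it is a nonnegative nonincreasing affine function times an increasing concave one. So the set on which $\Gamma(\rho_0)>c$ is an interval. \qed

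\subsection{Preliminaries for the Worldview Motive}

We use four facts repeatedly.

\emph{Monotonicity.} The functions $m_0$ and $m_1$ are continuous and strictly increasing, and $m_0(h)\le\mu\le m_1(l)$. If $l<h$ and $(l,h)\neq(0,1)$, then $s(r)$ decreases strictly from $m_1(l)$ to $m_0(h)$ as $r$ runs through $(0,1)$.

\emph{Reflection.} Replacing $(p_S,r,l,h)$ by $(1-p_S,1-r,1-h,1-l)$ maps equilibria to equilibria. It preserves dispersion and each class of densities, exchanges $x$ and $y$, and reverses $\succ$.

\emph{Closed graph.} $C_l$ and $C_h$ are continuous in $(l,h,G)$, where audiences on a common compact subset of $(0,1)$ carry the topology of weak convergence. By \eqref{eq:eq}, limits of equilibria are equilibria.

\emph{The function $\psi$.} The value $\psi(t)$ is the mean of the density proportional to $e^{-p}$ on $[0,t]$. It rises from $\psi(0)=0$ to $1$, with $\psi'>0$. The partial fraction expansion of $\coth$ gives $\psi(t)=t/2-\sum_{n\ge1}2t^2/(t^2+4\pi^2n^2)$. The derivative of the $n$th summand lies in $[0,t/(\pi^2n^2)]$, so
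\begin{equation}\label{eq:psi}
\ot-\tfrac t6\le\psi'(t)\le\ot.
\end{equation}

Write $s_l$ and $s_h$ for the partial derivatives of $s(r)$ with respect to the cutoffs.

\begin{lem}\label{lem:lc}
Let $f$ be log-concave. Then $0<m_0',m_1'<1$ on $(0,1)$. Moreover, for every $r$ and all $0<l\le h<1$, the quantities
\[
A=2-m_0'(l)-s_l,\qquad D=2-m_1'(h)-s_h,\qquad \Delta=AD-s_ls_h
\]
are strictly positive.
\end{lem}

\begin{proof}
A log-concave density has log-concave $F$ and $1-F$ \citep{Prekopa,BB}. With $\theta=f(p)/F(p)$, we thus have $F(t)/F(p)\le e^{-\theta(p-t)}$. Therefore
\[
m_0'(p)=\theta\,\delta_0(p)=\theta\int_0^p\frac{F(t)}{F(p)}\,dt\in(0,1).
\]
Reflection gives the claim for $m_1'=f\delta_1/(1-F)$. Differentiating \eqref{eq:s},
\begin{equation}\label{eq:slopes}
s_l=(1-w)\frac{f(l)(s-l)}{1-F(l)}\le(1-w)m_1'(l),\qquad
s_h=w\frac{f(h)(h-s)}{F(h)}\le w\,m_0'(h).
\end{equation}
Hence $A>1-s_l>0$ and $D>1-s_h>0$, and so $\Delta>1-s_l-s_h>0$.
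\end{proof}

\subsection{Proof of Lemma \ref{lem:exist}}

We use the rectangle from SD's Proposition 4, now allowing corner solutions. Since $\delta_0-\delta_1$ runs from $-\mu$ to $1-\mu$, there is $\xi\in(0,1)$ with $\delta_0(\xi)=\delta_1(\xi)$. On $[0,\xi]\times[\xi,1]$ we have $s\in[m_0(\xi),m_1(\xi)]$, so $|s-\xi|\le\delta_0(\xi)$. Thus $C_l\le0$ when $l=\xi$, and $C_h\le0$ when $h=\xi$. Compose $(l,h)\mapsto(l+C_l,h-C_h)$ with the projection onto the rectangle. By Brouwer's theorem this map has a fixed point, and by the two boundary inequalities the fixed point satisfies \eqref{eq:eq}.

Since $\delta_0(0)=\delta_1(1)=0$, every equilibrium satisfies
\begin{equation}\label{eq:star}
\E|s-l|\ge\delta_0(l),\qquad \E|s-h|\ge\delta_1(h).
\end{equation}
If $l=h\in(0,1)$, then $m_0(l)<s<m_1(l)$. So $|s-l|<\max\{\delta_0(l),\delta_1(l)\}$, contradicting \eqref{eq:star}. If $l=h=1$, then $s=\mu$ and $C_h=C_l+1-\mu$, contradicting \eqref{eq:eq}. The case $l=h=0$ follows by reflection. Finally, at $(l,h)=(0,1)$ we have $C_l=\mu-c$ and $C_h=1-\mu-c$, which gives the last claim. \qed

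\subsection{Proof of Proposition \ref{prop:echo}}

We first bound $K^*$. Note that $k(a,B,z)$ decreases in $B$ and in $z$, and is unchanged when its arguments are multiplied by a common factor.

\begin{lem}\label{lem:Kstar}
$5\le K^*<9$.
\end{lem}

\begin{proof}
Take $L=1$ and $R\to\infty$. Then $a=1/(e-1)<0.582$, $B\to1$, and $z\to(2+a)/(e^{2+a}-1)>0.211$. Hence $K^*\le(1+0.582/0.211)/0.418<9$.

Now take any admissible pair, and let $t=a/B$. Since $z<a$, we have $k>2/(1-t)\ge5$ if $t\ge\frac35$. So let $t<\frac35$. By \eqref{eq:psi}, $L\le2a$ and $B\le\psi(R)+d/2=3d/2-a$. Thus $d\ge d_1\equiv\frac23(a+B)$. Using \eqref{eq:psi} again, and $B<1$,
\[
a-z=\psi(L+d)-\psi(L)\ge d_1\Big(\frac12-\frac{2a+d_1/2}{6}\Big)\ge B\,\frac{(1+t)(8-7t)}{27}\ge\frac B5.
\]
So $0<z\le B(t-\frac15)$, and $k\ge(2t-\frac15)/[(1-t)(t-\frac15)]\ge5$. The last inequality is equivalent to $5(t-\frac25)^2\ge0$.
\end{proof}

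The next lemma is the central step.

\begin{lem}\label{lem:rank}
Let $f$ belong to one of the three classes. If $l<h$ satisfy \eqref{eq:star} and are not ranked, then $K(G)\ge\bar K$.
\end{lem}

\begin{proof}
Let $\chi=\max\{l-s(r_+),\,s(r_-)-h\}\ge0$. By reflection we may assume that $\chi=l-s(r_+)$. Then $l\ge m_0(h)>0$. In this proof, put
\[
a=\delta_0(l),\quad b=\delta_1(h),\quad B=\delta_1(l),\quad d=h-l,\quad z=l-m_0(h).
\]
From $m_0(l)<m_0(h)<s(r_+)$ we get $\chi<z<a$. So every receiver has $l-s<a$, and \eqref{eq:star} forces $s(r_-)\ge l+a$. In particular, $B>a$. Also, $|s-l|+|s-h|\le d+2\chi$ for every receiver. Adding the inequalities in \eqref{eq:star} gives
\begin{equation}\label{eq:width}
a+b\le d+2\chi.
\end{equation}
By \eqref{eq:s}, the ratio $(m_1(l)-s)/(s-m_0(h))=w/(1-w)$ is a constant multiple of $r/(1-r)$. Evaluating it at $r_+$ and $r_-$,
\begin{equation}\label{eq:cross}
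K(G)\ge\frac{B+\chi}{z-\chi}\cdot\frac{a+z}{B-a}\ge k(a,B,z-\chi).
\end{equation}

\emph{All densities.} Since $z-\chi<a$, \eqref{eq:cross} gives $K(G)>2$.

\emph{The uniform density.} Here $a=l/2$, $B=(1-l)/2$, and $z=(l-d)/2$. By \eqref{eq:width}, $\chi\ge\max\{0,(1-3d)/4\}$. Hence $0<z-\chi\le(3l-1)/6$. Together with $B>a$, this gives $\frac13<l<\ot$ and
\begin{equation}\label{eq:unif}
K(G)\ge\frac{(1-l)(6l-1)}{(1-2l)(3l-1)}=1+\frac{2}{5-6l-1/l}\ge11+4\sqrt6.
\end{equation}
The last inequality is an equality at $l=1/\sqrt6$.

\emph{Log-concave densities.} Let $u=a-z=m_0(h)-m_0(l)>0$.

Suppose first that $u\ge d/2$. Since $m_1(l)\le m_1(h)$, we have $B\le d+b$, and \eqref{eq:width} gives $d\ge(a+B)/2-\chi$. So $z-\chi\le a-d/2-\chi\le(3a-B)/4$. With $t=a/B\in(\frac13,1)$, \eqref{eq:cross} yields
\[
K(G)\ge\frac{7t-1}{(1-t)(3t-1)}>9>K^*,
\]
where the middle inequality holds because $27t^2-29t+8$ is always positive.

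Suppose now that $u<d/2$. We proceed in three steps.

\emph{Step 1: fit an exponential density.} Translate the axis so that the cutoffs are $0$ and $d$, and extend $f$ by zero outside its support. For $\theta>0$, let $L_\theta$ solve $L-\psi(\theta L)/\theta=a$. By \eqref{eq:psi}, the solution is unique, continuous in $\theta$, and at most $2a$. The quantity
\[
\frac{\psi(\theta(L_\theta+d))-\psi(\theta L_\theta)}{\theta}
\]
tends to $d/2$ as $\theta\to0$ and to $0$ as $\theta\to\infty$. Choose $\theta$ so that it equals $u$. Rescale the axis so that $\theta=1$, which leaves \eqref{eq:width} and \eqref{eq:cross} intact. With $L=L_\theta$, we now have
\[
a=L-\psi(L),\qquad z=L-\psi(L+d).
\]
Let $g$ be the multiple of $e^{-p}$ whose mass on $[-L,0]$ equals the mass of $f$ on $(-\infty,0]$. Both have mean $-a$ on these sets, and both have mean $-z$ when the sets are extended to $d$. Hence
\begin{equation}\label{eq:mid}
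\int_0^d(p+z)(f-g)\,dp=0.
\end{equation}
There is $p_1\in(-L,0)$ with $f(p_1)\ge g(p_1)$. Otherwise $\int_{-\infty}^0(p+L)f<\int_{-L}^0(p+L)g$, although masses and means agree. By \eqref{eq:mid}, there is also $p_2\in(0,d)$ with $f(p_2)=g(p_2)$. As $\log(f/g)$ is concave, $f\ge g$ on $[0,p_2]$, while on $[p_2,\infty)$ the ratio $f/g$ is nonincreasing and at most one.

\emph{Step 2: match the upper tail.} Because $f/g$ is nonincreasing beyond $d$ and $f$ has bounded support, $b$ is less than $1$, the mean of the standard exponential distribution. So $b=\psi(R)$ for some $R\ge0$. Let $\tilde f$ be $g$ restricted to $[-L,d+R]$. Its mean on $[0,\infty)$ is $\tilde B=\psi(d+R)\le d+b$. We claim that $B\le\tilde B$.

Let $y$ and $\tilde y$ be the masses of $f$ and $\tilde f$ beyond $d$. If $R=0$, both vanish. If $R>0$, then $f\le\tilde f$ on $[d,d+R]$ and $f\ge\tilde f$ afterwards, so
\[
0\le\int_d^\infty(p-d-R)(f-\tilde f)\,dp=(b-R)(y-\tilde y).
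\]
Since $b<R$, we get $y\le\tilde y$. Next let $I=\int_0^d(f-g)\,dp$. By \eqref{eq:mid}, $(p_2+z)I=\int_0^d(p_2-p)(f-g)\,dp\ge0$, so $I\ge0$. Using \eqref{eq:mid} once more,
\[
\int_0^\infty(p-\tilde B)f\,dp=\int_0^\infty(p-\tilde B)(f-\tilde f)\,dp=-(z+\tilde B)I+(d+b-\tilde B)(y-\tilde y)\le0.
\]
This proves the claim.

\emph{Step 3: move the upper cutoff.} Since $0<a<\tilde B<d+R$, there is $d_0\in(0,d+R)$ with $d_0=a+\psi(R_0)$, where $R_0=d+R-d_0$. Let $z_0=L-\psi(L+d_0)$. If $d\ge d_0$, then $z\le z_0$. If $d<d_0$, then $R>R_0$, and \eqref{eq:width} gives $2\chi\ge a+\psi(R)-d\ge d_0-d$. By \eqref{eq:psi}, $z-z_0\le(d_0-d)/2\le\chi$. In both cases $0<z-\chi\le z_0$.

Thus $(L,R_0)$ is admissible, and the quantities that \eqref{eq:LR} assigns to it are $a$, $d_0$, $\tilde B$, and $z_0$. By \eqref{eq:cross}, $K(G)\ge k(a,\tilde B,z_0)\ge K^*$.
\end{proof}

\paragraph{Part (i).}
Let $M(r;l,h)$ be the point of $[l,h]$ closest to $s(r)$. We claim that $M$ is nondecreasing in $(l,h)$. Otherwise there are $(l,h)\le(l',h')$ and $\tau$ with $M(r;l',h')<\tau<M(r;l,h)$. Then $l\le l'<\tau<h\le h'$, and $s(r)$ is above $\tau$ at $(l,h)$ but below $\tau$ at $(l',h')$. However, $s(r)-\tau$ has the sign of
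\[
r\int_0^h(p-\tau)f\,dp+(1-r)\int_l^1(p-\tau)f\,dp.
\]
Passing to $(l',h')$ adds types above $\tau$ and removes types below $\tau$, so this expression cannot fall. This is a contradiction.

With $\bar M=\E[M(r;l,h)]$, define
\[
T_G(l,h)=\left(\max\Big\{0,\frac{m_0(l)+\bar M-c}{2}\Big\},\ \min\Big\{1,\frac{m_1(h)+\bar M+c}{2}\Big\}\right).
\]
Since $\bar M$ lies between the two coordinates, $T_G$ is a nondecreasing map of the complete lattice $\{0\le l\le h\le1\}$ into itself.

At a ranked pair, $T_G(l,h)=(\max\{0,l+C_l/2\},\min\{1,h-C_h/2\})$. So a ranked pair is a fixed point if and only if it is an equilibrium. Every equilibrium is ranked, by Lemma \ref{lem:exist}, \eqref{eq:star}, and Lemma \ref{lem:rank}. Every fixed point satisfies $\bar M-l\ge\delta_0(l)$ and $h-\bar M\ge\delta_1(h)$. These inequalities imply $l<h$ and \eqref{eq:star}, so every fixed point is ranked as well. Hence the equilibria are exactly the fixed points of $T_G$.

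By the theorem of \citet{Tarski}, a nondecreasing self-map $T$ of a complete lattice has the least fixed point $\inf\{\nu:T\nu\le\nu\}$ and the greatest fixed point $\sup\{\nu:T\nu\ge\nu\}$. This gives the lowest equilibrium $(l',h')$ and the highest equilibrium $(l,h)$.

Let $f$ be log-concave, and suppose that $\varepsilon=\max\{l-l',h-h'\}>0$. Moving from $(l',h')$ to $(l,h)$ raises $w$, which lowers $s$. By Lemma \ref{lem:lc}, it raises each of $m_0(l)$, $m_0(h)$, $m_1(l)$, and $m_1(h)$ by less than $\varepsilon$. So $\bar M=\E[s]$ rises by less than $\varepsilon$, and so do both coordinates of $T_G$. This is impossible, as both pairs are fixed points.

\paragraph{Part (ii).}
$M$ is nonincreasing in $r$, so $T_{\hat G}\le T_G$. By Tarski's formulas, both extremal fixed points weakly fall. Let $(l,h)$ be one of them under $G$, with an interior cutoff, and let $(\hat l,\hat h)$ be its counterpart under $\hat G$. Couple $r\sim G$ and $\hat r\sim\hat G$ so that $\hat r\ge r$, with strict inequality with positive probability. At $(l,h)$ we have $l<s(r)<h$, and $s$ is strictly decreasing. So $M(\hat r;l,h)<M(r;l,h)$ whenever $\hat r>r$, and
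\[
\E[M(\hat r;\hat l,\hat h)]\le\E[M(\hat r;l,h)]<\E[M(r;l,h)].
\]
The fixed point equations now give $\hat l<l$ if $l>0$, and $\hat h<h$ if $h<1$.

\paragraph{Part (iii).}
We first compute the effect of a small extreme minority. At $c=0$ every equilibrium is interior, because $C_l=\E[s]>0$ at $l=0$ and $C_h=1-\E[s]>0$ at $h=1$.

\begin{lem}\label{lem:pert}
Let $f$ be log-concave and $c=0$. Let $(l,h)$ be the equilibrium for a single receiver $r_0$, and evaluate $s_l$ and $s_h$ at $(r_0;l,h)$. Let $r_1<r_2$ with $s(r_1)<l$, and let $G_j$ put mass $1-\alpha$ on $r_0$ and mass $\alpha$ on $r_j$. For small $\alpha>0$, each $G_j$ has a unique equilibrium $(l_j,h_j)$, and for some constant $\Lambda>0$,
\begin{align*}
l_2-l_1&=\alpha\Lambda\,\big(2-m_1'(h)-2s_h\big)+o(\alpha),\\
h_2-h_1&=\alpha\Lambda\,\big(m_0'(l)+2s_l-2\big)+o(\alpha).
\end{align*}
\end{lem}

\begin{proof}
By part (i) and the closed graph, all equilibria under $G_j$ tend to $(l,h)$ as $\alpha\to0$. Near that point $s(r_j)<l<s(r_0)<h$, so the equilibrium conditions are the continuously differentiable equations
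\begin{align*}
(1-\alpha)(s(r_0)-l)+\alpha(l-s(r_j))-\delta_0(l)&=0,\\
(1-\alpha)(h-s(r_0))+\alpha(h-s(r_j))-\delta_1(h)&=0.
\end{align*}
At $\alpha=0$ their Jacobian in $(l,h)$ is $J=\left(\begin{smallmatrix}-A&s_h\\-s_l&D\end{smallmatrix}\right)$, with determinant $-\Delta<0$ by Lemma \ref{lem:lc}. The implicit function theorem gives uniqueness. Replacing $r_1$ by $r_2$ raises the derivative of each left-hand side in $\alpha$ by $s(r_1)-s(r_2)>0$. Since $-J^{-1}(1,1)^\top=(D-s_h,\,s_l-A)^\top/\Delta$, the expansions hold with $\Lambda=(s(r_1)-s(r_2))/\Delta$.
\end{proof}

\emph{Log-concave densities.} Choose an admissible $(L,R)$ with $k(a,B,z)<K'$. Take $f\propto e^{-p}$ on $[-L,d+R]$, with cutoffs $l=0$ and $h=d$. Since $c=0$, mapping this support affinely onto $[0,1]$ changes nothing. Here $m_0(h)=-z<0$ and $m_1(l)=B>a$, so there is $r_0$ with $s(r_0)=a$. As $\delta_0(l)=a$ and $\delta_1(h)=\psi(R)=d-a$, the pair $(l,h)$ is the equilibrium for the single receiver $r_0$.

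By the calculation behind \eqref{eq:cross}, the receiver with $s(r)=l$ has odds exactly $k(a,B,z)$ times those of $r_0$. Take $r_1<r_2$ just above this receiver. Then $G_2\succ G_1$, and both dispersions are below $K'$. By \eqref{eq:psi} and \eqref{eq:slopes}, $s_h\le m_0'(h)\le\ot$. Hence $2-m_1'(h)-2s_h>0$, and Lemma \ref{lem:pert} gives $l_2>l_1$ for small $\alpha$.

\emph{The uniform density.} Take $l=1/\sqrt6$, $h=l+\frac13$, and $r_0$ with $s(r_0)=3l/2$. This is the equilibrium for the single receiver $r_0$. By \eqref{eq:unif}, the receiver with $s(r)=l$ has odds $11+4\sqrt6$ times those of $r_0$. Since $m_0'=\ot$, the same argument applies.

\emph{All densities.} Given $K'>2$, choose small $\tau_0>\tau_1>\tau_2>0$ with $\tau_0>2\tau_1$ and $\tau_0(1-\tau_2)/[\tau_2(1-\tau_0)]<K'$. Let $G_j$ put mass $1-\alpha$ on $1-\tau_0$ and mass $\alpha$ on $1-\tau_j$. Then $G_2\succ G_1$, and both dispersions are below $K'$. Fix $\alpha>0$ so small that
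\[
\ell_j\equiv\frac{\tau_0}{2}-\frac{\alpha\tau_j}{2(1-\alpha)}>\tau_1\qquad(j=1,2).
\]
Let $f_n(p)=\frac n2\big(p^{n-1}+(1-p)^{n-1}\big)$, which has mean $\ot$. Every type withholds at least one headline, so both $s(r)$ and $1-s(r)$ are at least $\ot\min\{r,1-r\}$. The conditions $C_l\le0$ and $C_h\le0$ imply $\E[s]\le2l$ and $1-\E[s]\le2(1-h)$. Equilibrium cutoffs therefore stay in a compact subset of $(0,1)$ as $n\to\infty$.

On such a set $F\to\ot$, $m_0\to0$, and $m_1\to1$ uniformly, so $s(r)\to1-r$. Every limit point of equilibrium cutoffs $l$ under $G_j$ thus solves
\[
(1-\alpha)|\tau_0-l|+\alpha|\tau_j-l|-l=0.
\]
The left-hand side is strictly decreasing on $[0,\tau_0]$ and constant afterwards, and its only root is $\ell_j$. Since $\ell_2>\ell_1$, the claim holds for large $n$. \qed

\subsection{Proof of Proposition \ref{prop:backlash}}

By Lemma \ref{lem:lc}, $\delta_0-\delta_1$ is strictly increasing, so its root $\xi$ is unique. Suppose first that $\xi\ge\mu$. Let $(l,h)$ be the equilibrium for a single receiver $r_0$, and let $r_0\to0$. By uniqueness and the proof of Lemma \ref{lem:exist}, $l\le\xi$. Hence $w\to0$ and $s(r_0)-m_1(l)\to0$. As $s(r_0)=l+\delta_0(l)$, we get $l\to\xi$. By \eqref{eq:slopes}, $s_h\to0$ and $s_l\to m_1'(\xi)$.

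Moreover, $2h=m_1(h)+s(r_0)\le1+m_1(\xi)<2$, so $\limsup m_0(h)<\mu\le\xi$. For small $r_0$ we therefore have $m_0(h)<l$ and $2-m_1'(h)-2s_h>0$. The first inequality means that $s(r_1)<l$ for $r_1$ close to one. Lemma \ref{lem:pert} then gives $G_2\succ G_1$ with $l_2>l_1$. If $\xi<\mu$, apply this argument to the reflected density. Reflecting back, the higher audience has the higher $h$.

Now let $f\propto e^{-np}$, so that $m_0(p)=\psi(np)/n$ and $\delta_1(p)=\psi(n-np)/n$. Then $n\xi-\psi(n\xi)=\psi(n-n\xi)$, which implies $n\xi<2$. As $n\to\infty$, $n\xi$ therefore tends to the root $t>1$ of $t-\psi(t)=1$, whereas $n\mu=\psi(n)<1$. So $\xi>\mu$ for large $n$. Also,
\[
m_0'(\xi)+2m_1'(\xi)-2=\psi'(n\xi)-2\psi'(n-n\xi)\longrightarrow\psi'(t)>0.
\]
Fix a large $n$, and then a small $r_0$. Both coefficients in Lemma \ref{lem:pert} are positive, so $l_2>l_1$ and $h_2>h_1$.\footnote{Raising $c$ lowers $C_l$ and $C_h$ by equal amounts. By the same calculation, with a single receiver $\partial h/\partial c=(2-m_0'(l)-2s_l)/\Delta$. This is negative in the exponential example, although SD's Assumption 1 holds there. The cost effect stated in their Proposition 5 thus needs an additional hypothesis. We do not use it.} \qed

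\subsection{Proof of Proposition \ref{prop:quality}}

Let $Q=F^{-1}$. By Lemma \ref{lem:lc}, the function
\begin{equation}\label{eq:bal}
t\mapsto Q(1-t)-Q(t)-\delta_0(Q(t))-\delta_1(Q(1-t))
\end{equation}
decreases strictly on $[0,\ot]$, from $1$ to a negative value. It equals $2c$ at a unique $t^*\in(0,\ot)$, and the balanced pair is $(l^*,h^*)=(Q(t^*),Q(1-t^*))$. Reflection replaces $r^*$ by $1-r^*$. By Lemma \ref{lem:exist}, $x+y>0$ in every equilibrium, and by \eqref{eq:gamma} it suffices to sign $y-x$.

Write $\bar w=\E[w]$. If $x\ge y$, then $l>0$ and $F(h)\ge1-F(l)$. By \eqref{eq:s},
\begin{equation}\label{eq:wr}
x\ge y\quad\Longrightarrow\quad\bar r\le\bar w.
\end{equation}

\begin{lem}\label{lem:dir}
If an equilibrium has $x\ge y$, and $s(r)\ge l$ for every receiver, then $\bar r\le r^*$. Equality requires $(l,h)=(l^*,h^*)$.
\end{lem}

\begin{proof}
Let $\varepsilon=\E[s]-s^*$. The conditions $C_l=0$ and $C_h\le0$ give
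\[
2l-m_0(l)=2l^*-m_0(l^*)+\varepsilon,\qquad 2h-m_1(h)\le2h^*-m_1(h^*)+\varepsilon.
\]
The functions $2p-m_0(p)$ and $2p-m_1(p)$ have slopes above one. If $\varepsilon<0$, then $l<l^*$ and $h<h^*$, so $x<t^*<y$, a contradiction. If $\varepsilon=0$, then $l=l^*$ and $h\le h^*$, and $x\ge y$ forces $h=h^*$. In that case $w=r$, and so $\bar r=r^*$.

If $\varepsilon>0$, then $l<l^*+\varepsilon$ and $h<h^*+\varepsilon$. By Lemma \ref{lem:lc},
\[
s^*+\varepsilon=\bar w\,m_0(h)+(1-\bar w)m_1(l)<\bar w\,m_0(h^*)+(1-\bar w)m_1(l^*)+\varepsilon.
\]
Since $m_0(h^*)<m_1(l^*)$, this means $\bar w<r^*$. Now apply \eqref{eq:wr}.
\end{proof}

\paragraph{Part (i).}
Symmetry gives $r^*=\ot$. We show that $x\ge y$ implies $\bar r\le\ot$, strictly if $x>y$. By Lemma \ref{lem:dir}, we need only treat the case in which some receiver has $s(r)<l$. Put $a=\delta_0(l)$, $B=\delta_1(l)$, and $z=l-m_0(h)$, so that $0<z<a$. We claim that
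\begin{equation}\label{eq:range}
B+z\le2a.
\end{equation}
If $l\ge\ot$, then $B=\delta_0(1-l)\le a$, and the claim follows. So let $l<\ot$. A symmetric log-concave density is nondecreasing on $[0,\ot]$. Hence
\[
\ot-x\ge f(l)\big(\ot-l\big),\qquad xa=\int_0^lF\,dp\ge\int_0^l\frac{Ff}{f(l)}\,dp=\frac{x^2}{2f(l)}.
\]
Multiplying these inequalities gives $(1-2x)a\ge x(\ot-l)$. From $x\,m_0(l)+(1-x)m_1(l)=\ot$ we then obtain
\[
m_1(l)-\ot=\frac{x}{1-x}\big(\ot-l+a\big)\le a.
\]
Finally, $x\ge y$ means $h\ge1-l$, so $m_0(h)\ge m_0(1-l)=1-m_1(l)$. Thus $B+z=m_1(l)-m_0(h)\le2m_1(l)-1\le2a$, which proves \eqref{eq:range}.

For every receiver, $|s-l|=|(1-w)B-wz|<(1-w)B+wz$. So $C_l=0$ implies $a<(1-\bar w)B+\bar wz$. Rearranging and using \eqref{eq:range},
\[
\bar w(a-z)<(1-\bar w)(B-a)\le(1-\bar w)(a-z).
\]
Hence $\bar w<\ot$, and $\bar r<\ot$ by \eqref{eq:wr}.

By reflection, $y\ge x$ implies $\bar r\ge\ot$, strictly if $y>x$. So $y-x$ has the sign of
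\[
\bar r-\ot=q\big(\beta-\ot\big)+(1-q)(2\eta-1)\big(\E[p_R]-\ot\big).
\]

\paragraph{Part (ii).}
In a ranked equilibrium, Lemma \ref{lem:dir} and its reflection both apply. Together they give $\Sign[y-x]=\Sign[\bar r-r^*]$. If $K(G)<K^*$, the equilibrium is ranked by Proposition \ref{prop:echo}.

\paragraph{Part (iii).}
Let $c=0$, and let $Q'(u)$ be proportional to $1/(1+\theta(u-\ot))$. The density is a truncated exponential, and hence log-concave. Since $c=0$, we may ignore the constant of proportionality. The function \eqref{eq:bal} then equals
\[
\int_t^{1-t}Q'(u)\,du-\frac1t\int_0^tu\,\big(Q'(u)+Q'(1-u)\big)\,du.
\]
It is smooth, even in $\theta$, and equal to $1-3t$ at $\theta=0$. So $t^*=\frac13+O(\theta^2)$. Using $Q'(u)=1-\theta(u-\ot)+O(\theta^2)$,
\[
(1-t^*)\big(m_0(h^*)-l^*\big)=\int_{t^*}^{1-t^*}(1-t^*-u)Q'(u)\,du-\int_0^{t^*}uQ'(u)\,du=-\frac{\theta}{81}+O(\theta^2).
\]
Fix a small $\theta>0$. Then $m_0(h^*)<l^*$, and $r^*\in(0,1)$ because it is close to $\ot$. The balanced pair is the unique equilibrium for the single receiver $r^*$, and there is $r_1<1$ with $s(r_1)<l^*$ at this pair.

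Let the audience put mass $\alpha$ on $r_1$ and mass $1-\alpha$ on $r_0=(r^*-\alpha r_1)/(1-\alpha)$, so that $\bar r=r^*$. For small $\alpha>0$, all equilibria are close to $(l^*,h^*)$, and so have $s(r_1)<l<s(r_0)<h$. Suppose one of them has $y\ge x$. The reflection of Lemma \ref{lem:dir} then forces $(l,h)=(l^*,h^*)$. But at this pair $\E[s]=s^*$ and $s(r_1)<l^*$, so $C_l>s^*-l^*-\delta_0(l^*)=0$. This contradicts \eqref{eq:eq}.

Thus every equilibrium has $x>y$. By the closed graph, this remains true after a small increase in $r_0$, which makes $\bar r>r^*$. \qed

\end{document}
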